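\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\surf}{surf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\title{Learning from satisfying assignments\\ under several quadratic constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
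When can a Gaussian that is conditioned on an exponentially unlikely event be sampled, and when can it be learned? Canonne, De and Servedio gave efficient algorithms for both tasks when the event is one quadratic inequality, and showed that learning is hard for one quartic inequality. We treat any constant number $k$ of quadratic inequalities.

For every Boolean function of $k$ quadratic inequalities with mass at least $2^{-\poly(n)}$, we give a deterministic polynomial-time approximation scheme for the mass, and a polynomial-time sampler. We learn an unknown Gaussian conditioned on an unknown intersection of $k$ quadratic inequalities in time polynomial in $n$, $1/\eps$, the logarithm of the inverse mass, and the ratio of surface area to mass. This ratio is polynomial after a small random relaxation of the thresholds, even if the mass is exponentially small.

The learning result combines two theorems. First, a constant number of quadratic constraints cannot shatter a Gaussian: a typical satisfying assignment is well connected to an inverse polynomial fraction of all satisfying assignments. The proof is a topological fixed-point argument. Second, in \emph{every} constant degree, such connectivity suffices for efficient learning.
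\end{abstract}

\section{Introduction}

A simple way to specify a high-dimensional distribution is to condition a standard one on a few constraints. De, Diakonikolas and Servedio~\cite{DDS15} asked when such a distribution on the Boolean cube can be learned from samples if the constraints are unknown. Canonne, De and Servedio~\cite{CDS20} took the question to $\R^n$. The problem differs from ordinary classification because the constraints may hold with exponentially small probability. Rejection sampling from the background is then useless, and so is a classifier with small additive error.

For a normal background, \cite{CDS20} gave a polynomial-time learner for one quadratic inequality and proved cryptographic hardness for one quartic inequality. Both halves of their algorithm need the constraint to be a single one. Their sampler diagonalizes the quadratic form, whereas two forms need not have a common orthonormal eigenbasis. Their learner calls distribution-free algorithms for halfspaces, whereas no such polynomial-time algorithm is known for an intersection of two halfspaces. On the cube, two linear constraints are already hard~\cite{DDS15}.

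\paragraph{This work: Several constraints, and the source of hardness.}
In the hard instances of~\cite{CDS20}, the satisfying assignments are shattered into exponentially many isolated clusters. We show that for intersections of a constant number of low-degree constraints, shattering is the only obstacle to learning, unless the set is extremely thin. We also show that quadratic constraints cannot cause it.

\subsection{The learning framework}

Let $\gamma=N(0,1)^n$, and let $\gamma_S$ be $\gamma$ conditioned on $S\subseteq\R^n$. The learner receives independent samples from $\gamma_S$, where $S$ is unknown. It must output an efficient sampler whose law is within $\eps$ of $\gamma_S$ in total variation distance. Unlike~\cite{CDS20}, we let the normal background be unknown too, so the samples may have undergone an unknown invertible affine map.

Write $\surf(S)$ for the Gaussian surface area of $S$, the integral of the Gaussian density over its essential boundary. Our learning bounds depend on
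\[
\Gamma(S):=n+\log\frac1{\gamma(S)}+\frac{\surf(S)}{\gamma(S)} .
\]
For $O(1)$ constraints of degree $O(1)$ we always have $\Gamma(S)=O(n+1/\gamma(S))$~\cite{Kan11}, but $\Gamma(S)$ is typically far smaller. Take any such intersection of mass $2^{-\poly(n)}$ and relax its thresholds by a random inverse polynomial amount. Then $\Gamma(S)=\poly(n)$ with high probability (Lemma~\ref{lem:regular}).

\subsection{Our results}

\noindent\textbf{Quadratic constraints.} Our main algorithmic results are as follows. The number $k$ is fixed throughout.

\begin{theorem}[Learning]\label{thm:learn}
There is an algorithm that is given $\eps$, a bound $\Gamma_0\ge\Gamma(S)$, and samples from an unknown invertible affine image of $\gamma_S$, where $S$ is an unknown intersection of $k$ quadratic inequalities. It runs in time $\poly(\Gamma_0,1/\eps)$, and with probability at least $3/4$ it learns the distribution of the samples to total variation distance $\eps$.
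\end{theorem}

When the constraints are known, surface area plays no role, and any Boolean combination is allowed.

\begin{theorem}[Counting and sampling]\label{thm:count}
Let $S$ be a given Boolean function of $k$ quadratic inequalities with rational coefficients of total bit length $L\ge n$, and suppose $\gamma(S)\ge2^{-b}$. In time $\poly(L,b,1/\eps)$ one can deterministically approximate $\gamma(S)$ within a factor $1\pm\eps$, and one can sample from a law within $\eps$ of $\gamma_S$.
\end{theorem}

The geometric fact behind Theorem~\ref{thm:learn} is the following.

\begin{theorem}[Informal; see Theorems~\ref{thm:dom} and~\ref{thm:conn}]\label{thm:structure}
Every polynomially well-conditioned density that depends on $x$ only through $O(1)$ quadratic polynomials is dominated by a sum of polynomially many explicit Gaussian densities. If $S$ is an intersection of $k$ quadratic inequalities, then a typical point of $\gamma_S$ is well connected inside $S$ to a $\Gamma(S)^{-O(k)}$ fraction of $\gamma_S$.
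\end{theorem}

\noindent\textbf{Constraints of higher degree.} The learning algorithm uses degree two only through this connectivity.

\begin{theorem}[Informal; see Theorem~\ref{thm:general}]\label{thm:informal}
For every fixed $d$, an intersection of $k$ inequalities of degree $d$ with $\Gamma(S)=\poly(n)$ is learnable from its satisfying assignments in polynomial time, provided that a typical point is well connected to a $1/\poly(n)$ fraction of $\gamma_S$.
\end{theorem}

\noindent\textbf{Discussion.}
Under the cryptographic assumption of~\cite{CDS20}, Theorem~\ref{thm:learn} fails for $2n+1$ quadratic constraints and for two constraints of degree at most four, even when $\Gamma(S)=\poly(n)$ (Section~\ref{sec:hard}). Some hypothesis such as connectivity is therefore needed in Theorem~\ref{thm:informal}.

Theorem~\ref{thm:count} extends the counting and sampling theorems of~\cite{CDS20} with no further geometric assumption. The learning theorem does make one. For $k=1$ and a known background, the learner of~\cite{CDS20} does not depend on $\surf(S)/\gamma(S)$, and we do not know whether this dependence can be removed for $k\ge2$. We also leave open the learning of general Boolean combinations. The exponents in our learning bounds depend only on $k$ and $d$, but they come from a \L ojasiewicz inequality and we do not compute them.

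\subsection{Related work}

Algorithms for truncated Gaussians were given in~\cite{DGTZ18} for a known truncation set, and in~\cite{KTZ19,LMZ24} for unknown sets of non-negligible mass. Liu, Sridharan, Steurer and Wiedmer~\cite{LSSW26} obtain polylogarithmic dependence on the inverse mass for one unknown halfspace. Lasserre and Putinar~\cite{LP15} used Stokes' formula to recover an algebraic boundary from exact moments. Br\'ehard, Joldes and Lasserre~\cite{BJL19} extended this to an unknown exponential-polynomial density. The recent preprint~\cite{Tru26} uses integration by parts against an unknown boundary-vanishing polynomial to estimate the parameters of a truncated Gaussian efficiently. Our Lemma~\ref{lem:potential} is an argument of this kind, and we claim no novelty for its idea.

Diakonikolas, Kane, Ma, Ren and Tran~\cite{DKMRT26} learn intersections of $k$ quadratic inequalities from labeled Gaussian examples in time $n^{O(k)}2^{O_k(\log^3(1/\eps))}$. Their error is additive, so the guarantee is vacuous for sets of mass below $\eps$. They use the fact that a derivative of the product of the constraints has the sign of the jump at a nondegenerate boundary point. The polynomials $W_\mu$ in Section~\ref{sec:walls} extend this certificate to all multiplicities. We know of no earlier polynomial-time algorithm that samples or learns a Gaussian under two or more general quadratic constraints of exponentially small mass.

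Barvinok~\cite{Bar93,Bar97} and Grigoriev and Pasechnik~\cite{GP05} showed that $k$ quadratic constraints can be solved in polynomial time and define $n^{O(k)}$ connected components. Theorems~\ref{thm:count} and~\ref{thm:structure} are analogues for measure. They do not follow from a count of components, since one component may contain many bottlenecks. Maximum entropy Gaussians have been used to solve quadratic systems under a regularity condition~\cite{BR22}. The Bingham distribution, which involves one quadratic form on the sphere, was sampled in~\cite{GLLR21}.

We use several other known ideas. Constrained Monte Carlo methods draw the noise first and then solve for Lagrange multipliers~\cite{ZHG18}. Koehler, Lee and Vuong~\cite{KLV25} learn multimodal distributions by starting a learned Markov chain at the data. Entropy dissipation is used to control slowly mixing chains in~\cite{LMRRW24}. Fourier inversion for a quadratic form in Gaussians is classical~\cite{Imh61}, and high-precision volume computation for semialgebraic sets is studied in~\cite{LMS19}.

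\subsection{Our techniques}

\noindent\textbf{Quadratic constraints do not shatter.}
Let $q=(q_1,\dots,q_r)$ be quadratics. For each multiplier $\lambda\in\R^r$ and noise level $t$, we define a Gaussian move that is reversible for $e^{-\lambda\cdot q}$, even when $\lambda\cdot q$ is indefinite. We fix the starting point and the Gaussian noise, and only then choose $\lambda$. Reversibility gives an energy inequality, which is exactly the boundary condition for a topological degree argument. The result is a connected set of pairs $(\lambda,t)$, running from zero noise to very large noise, along which the move nearly preserves $q$. We have no control over which multipliers occur. However, they lie in a space of constant dimension, so a union bound over a grid costs only a polynomial factor.

\medskip\noindent\textbf{Learning.}
We do not recover the constraints. A linear system in the moments of the sample yields a polynomial $R\ge0$ that is small on the boundary of $S$ and is not small deep inside $S$. The hypothesis starts near a training point and runs a Metropolis walk that never crosses the places where $R$ is small. Connectivity ensures that polynomially many starting points cover the distribution.

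\medskip\noindent\textbf{Counting.}
Fourier inversion turns the mass of a cone defined by $k$ quadratic forms into integrals of algebraic functions in at most $k$ dimensions. These have exponential cancellation, so we show how to evaluate them to polynomially many bits.

\section{Preliminaries}

\paragraph{Conventions.}
We write $|x|$ for the Euclidean norm, and $\|p\|$ for the Euclidean norm of the coefficient vector of a polynomial. Implied constants may depend on $k$ and $d$. The parameter $\Gamma\ge n$ is at least a large constant, and $\B=\{|x|\le\Gamma\}$. The symbol $\Lambda$ denotes a quantity of the form $\Gamma^{O(1)}$, and $c,C$ denote positive constants; all three may change from line to line. The algorithms of Sections~\ref{sec:structure} and~\ref{sec:learn} use unit-cost real arithmetic and standard linear algebra. The counting algorithm of Section~\ref{sec:count} works in the bit model. Samplers may draw uniform and normal real numbers.

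\begin{definition}
A \emph{$\Gamma$-regular instance of degree $d$} is a probability density $\nu=e^{-V}\one_S/Z$ with the following properties. The polynomial $V$ has degree at most two and $\|V\|\le\Gamma$. The set $S=\{p_1>0,\dots,p_k>0\}$ is contained in $\B$, where $\deg p_j\le d$ and $\|p_j\|=1$. Finally,
\begin{equation}\label{eq:shift}
\int|\nu(x+v)-\nu(x)|\,dx\le\Gamma|v|\qquad\text{for all }v\in\R^n .
\end{equation}
\end{definition}

Put $S_\sigma=\{p_j\ge\sigma\text{ for all }j\}$. For $x\sim\nu$ and $u$ uniform in the ball of radius $\sigma$, define
\[
\cE_\sigma(h)=\E\Big[(h(x+u)-h(x))^2\,\one\{[x,x+u]\subseteq S_\sigma\}\Big].
\]
Up to a constant factor, this is the Dirichlet form of a ball walk that satisfies every constraint with slack $\sigma$.

\begin{definition}
Let $0<\sigma\le\Gamma^{-3}$. The instance is \emph{$(\sigma,M,\eps)$-connected} if there is a measure $\pi\le M\,\nu\otimes\nu$ of total mass at least $1-\eps$, whose first marginal satisfies $\pi_1\le\nu$, such that
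\[
\int(h(x)-h(y))^2\,d\pi(x,y)\le M\,\cE_\sigma(h)\qquad\text{for all bounded measurable }h .
\]
\end{definition}

For example, this holds with polynomial $M$ if all but $\eps$ of the mass lies in disjoint clusters of inverse polynomial mass, on each of which this walk has an inverse polynomial spectral gap. In that case $\pi$ draws two independent points from the same cluster.

\paragraph{Detailed theorem statements.}

\begin{theorem}[Gaussian domination]\label{thm:dom}
Fix $r$. Let $q=(q_1,\dots,q_r)$ be polynomials of degree at most two with $\|q_j\|\le\Gamma$, and let $0<\tau<1$. In time $(\Gamma/\tau)^{O(r)}$ one can list Gaussian densities whose sum $G$ has the following property. If $\nu$ is any probability density, $x\in\B$, and $\nu(y)\ge\nu(x)/e$ whenever $|q(y)-q(x)|\le\tau$, then $\nu(x)\le30\,G(x)$.
\end{theorem}

In particular, if $\Phi$ is any $(1/\tau)$-Lipschitz function, convex or not, then a probability density proportional to $e^{-\Phi(q(x))}$ is at most $30G$ throughout $\B$.

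\begin{theorem}[No shattering]\label{thm:conn}
There are $\sigma=\Gamma^{-O(1)}$ and $M=\Gamma^{O(k)}$, depending only on $\Gamma$ and $k$, such that every $\Gamma$-regular instance of degree two is $(\sigma,M,1/\Gamma)$-connected.
\end{theorem}

\begin{theorem}[Connected instances are learnable]\label{thm:general}
There is an algorithm that is given $\Gamma,\sigma,M$, a number $\eps\ge1/\Gamma$, and samples from a $\Gamma$-regular, $(\sigma,M,\eps)$-connected instance $\nu$ of degree $d$, with $V$ and $p_1,\dots,p_k$ unknown. It runs in time $\poly(\Gamma,M,1/\sigma)$, and with probability at least $9/10$ it outputs a sampler within total variation distance $O(\eps)$ of $\nu$.
\end{theorem}

\subsection{The results we use}

\begin{fact}[\cite{CW01}]\label{fact:cw}
If $x$ is log-concave, $p$ has degree at most $m$ and $\E p(x)^2=1$, then $\Pr[|p(x)|\le t]\le Cm\,t^{1/m}$ for an absolute constant $C$.
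\end{fact}

\begin{fact}[Leray--Schauder continuation~\cite{LS34,Bro60}]\label{fact:ls}
Let $U\subset\R^r$ be a closed ball about the origin. Let $F:U\times[0,T]\to\R^r$ be continuous, with $\lambda\cdot F(\lambda,t)>0$ for all $\lambda\in\partial U$ and all $t$. Then the zero set of $F$ has a connected subset that meets both $U\times\{0\}$ and $U\times\{T\}$.
\end{fact}

\begin{fact}[\L ojasiewicz inequality; see~\cite{vdDM96}]\label{fact:loj}
Let $f,g$ be continuous functions on a compact set, definable in $\R_{\rm an}$, the real field with restricted analytic functions. If $g$ vanishes wherever $f$ does, then $|g|\le C|f|^c$ for some $C>0$ and $0<c\le1$.
\end{fact}

\begin{fact}[see~\cite{BPR06}]\label{fact:cad}
In a fixed number of real variables, quantifier elimination and cylindrical algebraic decomposition take polynomial time. This includes computing a quantifier-free description and a sample point of each cell.
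\end{fact}

\subsection{Regular instances}

\begin{lemma}\label{lem:regular}
Let $S=\{p_1>0,\dots,p_k>0\}$, where $\|p_j\|=1$, $\deg p_j\le d$ and $\gamma(S)=e^{-b}$.
\begin{enumerate}
\item[(a)] If $\rho\ge C\,\Gamma(S)$, then $\gamma$ conditioned on $S\cap\{|x|<\rho\}$ is a $2\rho$-regular instance with $k+1$ constraints, and it is within $e^{-\rho}$ of $\gamma_S$.
\item[(b)] If $S^\theta=\{\min_jp_j>-\theta\}$ and $\theta$ is uniform in $[0,\theta_0]$ with $\theta_0\le1$, then $\E\,\Gamma(S^\theta)\le\poly(n,b)/\theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\{|x|\ge\rho\}$ has measure and surface area at most $e^{-\rho^2/4}\le e^{-b-\rho}$. The distributional derivative of the conditioned density in a unit direction has a boundary part and an interior part. These have total mass at most $2\surf(S)/\gamma(S)+1$ and $\rho$ respectively, which gives~\eqref{eq:shift}.

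(b) Let $m=-\min_jp_j$ and $F(\theta)=\gamma(S^\theta)$. By the coarea formula,
\[
\int_0^{\theta_0}\frac{\surf(S^\theta)}{F(\theta)}\,d\theta=\E_\gamma\Big[\frac{|\nabla m|}{F(m)}\one\{0<m<\theta_0\}\Big].
\]
On the ball of radius $C\sqrt{n+b}$ we have $|\nabla m|\le\poly(n,b)$, and $m$ has no atoms on $\{\nabla m\ne0\}$. So this ball contributes at most $\poly(n,b)\int_{e^{-b}}^1ds/s$. Its complement contributes at most $\poly(n,b)$, by the Gaussian tail bound and $F\ge e^{-b}$.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $\nu$ be $\Gamma$-regular, and let $g$ have degree at most $m=O(1)$ and $\|g\|=1$. Then $\Pr_\nu[|g|\le t]\le\Lambda t^{1/(2m)}$. Consequently, $\E_\nu g^2\ge\|g\|^2/\Lambda$ and $\|gg'\|\ge\|g\|\|g'\|/\Lambda$ for all $g,g'$ of bounded degree.
\end{lemma}

\begin{proof}
Let $x\sim\nu$, $z\sim\gamma$ and $0<s\le1$. By~\eqref{eq:shift}, the laws of $x$ and $x+sz$ are within $\Gamma s\sqrt n$. In bounded degree, translation by $x\in\B$ and passage to the Hermite basis each distort the coefficient norm by at most $\Lambda$. Hence $z\mapsto g(x+sz)$ has $L^2(\gamma)$ norm at least $s^m/\Lambda$. Fact~\ref{fact:cw} gives $\Pr_\nu[|g|\le t]\le\Lambda(s+t^{1/m}/s)$, and we take $s=t^{1/(2m)}$.

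In particular, two unit polynomials both exceed $1/\Lambda$ in absolute value on a subset of $\B$ of probability at least $1/2$. This gives the two consequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}, assuming Theorems~\ref{thm:conn} and~\ref{thm:general}]
Apply Lemma~\ref{lem:regular}(a) with $\rho=C(\Gamma_0+1/\eps)$. We will draw $\poly(\rho)$ samples, so we may assume that they come from an affine image of a $2\rho$-regular instance $\nu$. By~\eqref{eq:shift}, every one-dimensional marginal of $\nu$ has density at most $\rho$. Thus the covariance of $\nu$ lies between $c\rho^{-2}I$ and $\rho^2I$, and $\poly(\rho)$ samples estimate it within a factor of two.

Normalize all later samples by the empirical mean and covariance. They then come from the image of $\nu$ under a map $x\mapsto Ax+a$ with $\|A\|,\|A^{-1}\|,|a|\le\poly(\rho)$. This image is a $\Gamma$-regular instance of degree two for a known $\Gamma=\poly(\rho)\ge\rho$. By Theorems~\ref{thm:conn} and~\ref{thm:general} we can learn it to error $O(1/\Gamma)$. Finally, undo the normalization.
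\end{proof}

\section{The structure of distributions defined by quadratic constraints}\label{sec:structure}

Fix $q=(q_1,\dots,q_r)$ and $\tau$ as in Theorem~\ref{thm:dom}, and put $T=\Gamma^2$. For $\lambda\in\R^r$, let $q_\lambda=\lambda\cdot q$ and let $H_\lambda$ be its Hessian.

\subsection{A family of reversible moves}

For $a\in\R$ and $t\ge0$, define
\[
v(a,t)=\frac{t}{\max(1,at)},\qquad \rho(a,t)=\sqrt{\max(0,1-at)},
\]
so that $av=1-\rho^2$. For $\theta=(\lambda,t)$, apply these functions to the symmetric matrix $H_\lambda$ and set
\[
X_\theta(x,z)=x-\frac{v}{1+\rho}(H_\lambda,t)\,\nabla q_\lambda(x)+\sqrt v\,(H_\lambda,t)\,z .
\]
Then $X_{(\lambda,0)}(x,z)=x$. For $t>0$, let $K_\theta(x,\cdot)$ be the density of $X_\theta(x,z)$ when $z\sim\gamma$.

In an orthonormal eigenbasis of $H_\lambda$, write $q_\lambda=\sum_i(a_ix_i^2/2+b_ix_i)+\text{const}$. Let $g_\lambda$ be the product Gaussian density whose $i$th factor is $N(-b_i/a_i,1/a_i)$ if $a_iT>1$, and $N(0,T)$ otherwise.

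\begin{lemma}\label{lem:moves}
For $\theta=(\lambda,t)$ with $t>0$, and for all $x,y,z\in\R^n$,
\begin{align}
e^{-q_\lambda(x)}K_\theta(x,y)&=e^{-q_\lambda(y)}K_\theta(y,x),\label{eq:rev}\\
q_\lambda(X_\theta(x,z))&\le q_\lambda(x)+|z|^2/2,\label{eq:energy}\\
K_{(\lambda,T)}(x,y)&\le2g_\lambda(y)\qquad\text{if }y\in\B.\label{eq:forget}
\end{align}
\end{lemma}

\begin{proof}
The kernel factorizes in the eigenbasis. In a coordinate with potential $ax^2/2+bx$, it is $N(\rho x-\beta,v)$ with $\beta=vb/(1+\rho)$. The expression
\[
\frac{ax^2}2+bx+\frac{(y-\rho x+\beta)^2}{2v}=\frac{x^2+y^2-2\rho xy+2\beta(x+y)+\beta^2}{2v}
\]
is symmetric in $x$ and $y$, which proves~\eqref{eq:rev}.

The maximum $K^*$ of the Gaussian density $K_\theta(x,\cdot)$ does not depend on $x$. For $y=X_\theta(x,z)$ we have $K_\theta(x,y)=K^*e^{-|z|^2/2}$ and $K_\theta(y,x)\le K^*$. Substituting these into~\eqref{eq:rev} gives~\eqref{eq:energy}.

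Now let $t=T$. If $a_iT>1$, the $i$th factors of the kernel and of $g_\lambda$ coincide. Every other factor of the kernel has variance $T$, so it is at most $(2\pi T)^{-1/2}$. Hence $K_{(\lambda,T)}(x,y)/g_\lambda(y)\le e^{|y|^2/(2T)}\le2$.
\end{proof}

\subsection{Choosing the multipliers after the noise}

For $\theta=(\lambda,t)$, call a pair $(x,y)$ \emph{$\theta$-admissible} if
\[
|q(y)-q(x)|\le\tau\qquad\text{and}\qquad q_\lambda(y)\ge q_\lambda(x)-1 .
\]
By~\eqref{eq:rev}, such a pair satisfies
\begin{equation}\label{eq:flip}
K_\theta(x,y)\le e\,K_\theta(y,x).
\end{equation}

\begin{lemma}\label{lem:path}
There is an explicit set $\cG\subset\R^r\times(0,T]$ of size $(\Gamma/\tau)^{O(r)}$ with the following property. For every $x\in\B$ and every $z$ with $|z|\le2\Gamma$, there are distinct $\theta_1,\dots,\theta_m\in\cG$ such that, with $y_0=x$ and $y_i=X_{\theta_i}(x,z)$:
\begin{enumerate}
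\item[(i)] $(x,y_i)$ is $\theta_i$-admissible and $|y_i-y_{i-1}|\le\tau$, for $1\le i\le m$;
\item[(ii)] $\theta_m$ has the form $(\lambda,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=8\Gamma^2/\tau$ and $\kappa=\tau/(2\ell)$, so that $\kappa\ell^2=4\Gamma^2$. Define
\[
F(\lambda,t)=\kappa\lambda-\big(q(X_{(\lambda,t)}(x,z))-q(x)\big).
\]
For $|\lambda|=\ell$, inequality~\eqref{eq:energy}, which is trivial at $t=0$, gives $\lambda\cdot F\ge4\Gamma^2-|z|^2/2>0$. By Fact~\ref{fact:ls}, some connected set $\mathcal Z$ of zeros of $F$ with $|\lambda|\le\ell$ joins $t=0$ to $t=T$. At each $\theta\in\mathcal Z$, the point $y=X_\theta(x,z)$ satisfies
\begin{equation}\label{eq:zero}
|q(y)-q(x)|=\kappa|\lambda|\le\tau/2,\qquad q_\lambda(y)-q_\lambda(x)=\kappa|\lambda|^2\ge0 .
\end{equation}

It remains to discretize $\mathcal Z$. For $|\lambda|\le\ell+1$ and $t\le T$, the functions $\sqrt v$ and $v/(1+\rho)$ are bounded and $\frac12$-H\"older on the relevant range, with constants $\poly(\Gamma/\tau)$. This passes to matrices. Indeed, let $\varphi$ have H\"older constant $A$, and let $H,H'$ have eigenpairs $(a_i,u_i)$ and $(a'_j,u'_j)$. By Cauchy--Schwarz,
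\[
\|\varphi(H)-\varphi(H')\|_F^2\le A^2\sum_{i,j}|a_i-a'_j|\,(u_i\cdot u'_j)^2\le A^2\sqrt n\,\|H-H'\|_F .
\]
So $X_\theta$, $q(X_\theta)$ and $q_\lambda(X_\theta)-q_\lambda(x)$ are $\frac12$-H\"older in $\theta$, with constants $\poly(\Gamma/\tau)$, uniformly in $x$ and $z$.

Let $\cG$ be a grid in $\{|\lambda|\le\ell+1\}\times(0,T]$ that includes the layer $t=T$. Choose it so that every point of $\mathcal Z$ is at distance less than $h=(\tau/\Gamma)^C$ from $\cG$, and points with $t=T$ are that close to the top layer. The open $h$-balls about grid points that meet $\mathcal Z$ cover $\mathcal Z$. As $\mathcal Z$ is connected, so is their intersection graph. Take a shortest path from a ball containing a point of $\mathcal Z$ with $t=0$ to a ball centered in the top layer, and let $\theta_1,\dots,\theta_m$ be the centers. For large $C$, property (i) follows from~\eqref{eq:zero} and the H\"older bounds.
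\end{proof}

From now on, let $G=\sum_{(\lambda,T)\in\cG}g_\lambda$. Note that $\Pr_\gamma[|z|>2\Gamma]\le n/(4\Gamma^2)\le1/(4\Gamma)$.

\subsection{Proof of Theorem~\ref{thm:dom}}

Let $Y=\{y:|q(y)-q(x)|\le\tau\}$. By Lemma~\ref{lem:path}, with probability at least $1/2$ over $z$, the pair $(x,X_\theta(x,z))$ is $\theta$-admissible for some $\theta=(\lambda,T)\in\cG$. A union bound, followed by~\eqref{eq:flip} and~\eqref{eq:forget}, gives
\[
\frac12\le e\sum_{(\lambda,T)\in\cG}\int_YK_{(\lambda,T)}(y,x)\,dy\le2e\vol(Y)\,G(x).
\]
The hypothesis on $\nu$ gives $\nu(x)\vol(Y)\le e$. Hence $\nu(x)\le4e^2G(x)\le30\,G(x)$. \qed

\subsection{Proof of Theorem~\ref{thm:conn}}

By Lemma~\ref{lem:anti} there is $\delta=\Gamma^{-O(1)}$ with $\nu(S_\delta)\ge1-1/(4\Gamma)$. Put $\sigma=\delta/\Gamma^3$. Each $p_j$ is $O(\Gamma)$-Lipschitz near $\B$, so the ball of radius $\sigma$ about any point of $S_{\delta/2}$ lies in $S_\sigma$. We use Lemma~\ref{lem:path} with $q=(V,p_1,\dots,p_k)$ and $\tau=\sigma/(2n)$.

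Draw $x\sim\nu$ and $z\sim\gamma$. Let $\mathcal A$ be the event that $x\in S_\delta$ and $|z|\le2\Gamma$. On $\mathcal A$, let $y_0,\dots,y_m$ come from the lexicographically first sequence satisfying the conclusions of the lemma.

\medskip\noindent\textbf{The paths have low congestion.}
If $x\in S_\delta$ and $(x,y)$ is $\theta$-admissible, then $y\in S_{\delta/2}$ and $|V(y)-V(x)|\le1$, so $\nu(x)\le e\,\nu(y)$. Fix $\theta\in\cG$, and restrict to the event that $x\in S_\delta$ and $(x,X_\theta(x,z))$ is $\theta$-admissible. By~\eqref{eq:flip}, the density of $X_\theta(x,z)$ on this event is at most
\begin{equation}\label{eq:congestion}
e^2\,\nu(y)\one_{S_{\delta/2}}(y)\int K_\theta(y,x)\,dx=e^2\,\nu(y)\one_{S_{\delta/2}}(y).
\end{equation}

Let $\omega(y)=\E_u(h(y+u)-h(y))^2$, so that $\int_{S_{\delta/2}}\omega\,d\nu\le\cE_\sigma(h)$. The $\sigma$-balls about $y_{i-1}$ and $y_i$ share at least a $(1-\frac1{2n})^n\ge\frac12$ fraction of their volume. Passing through a uniform point of the overlap gives
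\[
(h(y_i)-h(y_{i-1}))^2\le4\big(\omega(y_i)+\omega(y_{i-1})\big).
\]
The $\theta_i$ are distinct, so Cauchy--Schwarz and~\eqref{eq:congestion} yield
\begin{equation}\label{eq:dirichlet}
\E\big[\one_{\mathcal A}(h(x)-h(y_m))^2\big]\le8|\cG|\;\E\Big[\one_{\mathcal A}\sum_{i=0}^m\omega(y_i)\Big]\le8|\cG|\,(1+e^2|\cG|)\,\cE_\sigma(h).
\end{equation}

\medskip\noindent\textbf{The endpoints are spread out.}
By~\eqref{eq:forget}, the density of $(x,y_m)$ on $\mathcal A$ is at most $2\nu(x)G(y)$. Let $M'=4e^2\Gamma|\cG|^2$. The set $\{G>M'\nu\}$ has $\nu$-measure at most $\int G/M'\le|\cG|/M'$. By~\eqref{eq:congestion}, the probability that $\mathcal A$ holds and $y_m$ lies in this set is at most $e^2|\cG|^2/M'=1/(4\Gamma)$.

Let $\pi$ be the law of $(x,y_m)$ restricted to $\mathcal A\cap\{G(y_m)\le M'\nu(y_m)\}$. It has mass at least $1-1/\Gamma$, its first marginal is at most $\nu$, and $\pi\le2M'\nu\otimes\nu$. Together with~\eqref{eq:dirichlet}, this proves the theorem with $M=2M'=\Gamma^{O(k)}$. \qed

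\section{A distribution learning algorithm for connected instances of any degree}\label{sec:learn}

This section proves Theorem~\ref{thm:general}. Let $D=kd$, and let $P$ be $p_1\cdots p_k$ scaled to unit norm. If a polynomial $\psi$ is a multiple of $P$, then $\one_S\psi e^{-V}$ is Lipschitz and compactly supported. Its partial derivatives therefore integrate to zero:
\begin{equation}\label{eq:stokes}
\E_\nu[\partial_i\psi-\psi\,\partial_iV]=0 .
\end{equation}
Let $\eta=(\sigma/(\Gamma M))^{C_0}$, where the constant $C_0$ is chosen last and is large. Since $S\subseteq\B$, we can estimate all moments of bounded degree to accuracy $\eta/\Lambda$ from $\Lambda/\eta^2$ samples, with probability $0.99$. We condition on this event.

\subsection{Learning the background}

\begin{lemma}\label{lem:potential}
From these estimates one can compute a quadratic $\widehat V$ with $\|\partial_i(\widehat V-V)\|\le\eta/\Lambda$ for all $i$.
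\end{lemma}

\begin{proof}
For $\deg Q\le D$ and $\deg b_i\le D+1$, consider the linear map
\[
(Q,b_1,\dots,b_n)\mapsto\big(\E_\nu[Q\,\partial_i\varphi+b_i\varphi]\big)_{i,\varphi},
\]
where $\varphi$ ranges over the monomials of degree at most $3D+1$. By~\eqref{eq:stokes}, its kernel contains $(P,\nabla P-P\nabla V)$. Estimate the map within $\eta'$ in operator norm, and let $(Q,b)$ be a unit vector whose estimated image is smallest. Its true image has norm at most $2\eta'$.

Put $r_i=b_i-\partial_iQ+Q\,\partial_iV$, and test with $\varphi=P^2r_i$. By~\eqref{eq:stokes} with $\psi=Q\varphi$, and by Lemma~\ref{lem:anti},
\[
\|r_i\|^2/\Lambda\le\E_\nu[P^2r_i^2]=\E_\nu[Q\,\partial_i\varphi+b_i\varphi]\le\Lambda\eta'\|r_i\| .
\]
Thus $\|r_i\|\le\Lambda\eta'$. As $(Q,b)$ is a unit vector, this forces $\|Q\|\ge1/\Lambda$. Let $\widehat V$ minimize $\sum_i\|b_i-\partial_iQ+Q\,\partial_i\widehat V\|^2$. Then $\|Q\,\partial_i(\widehat V-V)\|\le\Lambda\eta'$, and Lemma~\ref{lem:anti} gives $\|\partial_i(\widehat V-V)\|\le\Lambda\eta'$. Take $\eta'$ to be $\eta$ divided by a large power of $\Gamma$.
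\end{proof}

\subsection{Learning the boundary}\label{sec:walls}

For $\deg Q\le D$, let $\cL Q=(\E_\nu[\partial_i(Q\varphi)-Q\varphi\,\partial_iV])_{i,\varphi}$, where $\varphi$ ranges over the monomials of degree at most $4D$. Using $\widehat V$, compute $\widehat\cL$ within $\eta$ of $\cL$ in operator norm. Let $Q_1,Q_2,\dots$ be an orthonormal basis for the span of the eigenvectors of $\widehat\cL^\top\widehat\cL$ with eigenvalue at most $\eta$. Define
\[
R=\sum_lQ_l^2 .
\]
Since $\cL P=0$, the polynomial $P$ is within $\sqrt\eta$ of this span, so $|P|\le\sqrt R+\Lambda\sqrt\eta$ on $\B$. On $S_\sigma$ we have $P\ge\sigma^k/\Lambda$. Hence there is a known $\delta=\sigma^{2k}/\Lambda$ with
\begin{equation}\label{eq:inside}
R\ge\delta\quad\text{on }S_\sigma .
\end{equation}
Also $|\cL Q_l|\le2\sqrt\eta$. Testing with $\varphi=Q_lW$ and summing over $l$ gives
\begin{equation}\label{eq:flux}
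\big|\E_\nu[\partial_i(RW)-RW\partial_iV]\big|\le\Lambda\sqrt\eta\,\|W\|\qquad\text{whenever }\deg W\le3D .
\end{equation}

We now show that a short segment almost never leaves $S$ without passing a point where $R$ is small. The difficulty is that the $p_j$ may nearly have repeated or common factors.

\begin{lemma}\label{lem:wall}
For every $u$ with $|u|\le\sigma$,
\[
\Pr_{x\sim\nu}\big[x+u\notin S\text{ and }R\ge\delta\text{ on }[x,x+u]\big]\le\Lambda\eta^c/\delta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: inequalities in one variable.}
Let $\Omega$ be the set of tuples $(a_1,\dots,a_k,r,s)$ of univariate polynomials with coefficients in $[-1,1]$ such that $\deg a_j\le d$, $\deg r\le2D$, $\deg s\le2$, and $r\ge0$ on $[-1,1]$. It is compact and depends only on $k$ and $d$. For such a tuple and $\mu\in\{0,\dots,d\}^k$, put
\[
f=\one\{a_j>0\text{ for all }j\},\qquad w=(1-t^2)\,e^{s}\,r,\qquad
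W_\mu=\prod_j\big(a_j^{(\mu_j)}\big)^2\sum_{j:\ \mu_j\text{ odd}}a_j^{(\mu_j)},
\]
where superscripts denote derivatives. A \emph{jump} is a point $t\in(-1,1)$ with $\Delta f(t):=f(t^+)-f(t^-)\ne0$. Define
\[
J_\mu=-\int_{-1}^1f\,(wW_\mu)'\,dt=\sum_{\text{jumps }t}\Delta f(t)\,w(t)\,W_\mu(t).
\]
There are at most $D$ jumps, so the sum shows that $J_\mu$ is definable in $\R_{\rm an}$. The integral shows that $J_\mu$ is continuous on $\Omega$. Indeed, along a convergent sequence of tuples, either no $a_j$ tends to zero and $f$ converges almost everywhere, or some $a_j$ tends to zero and so does $W_\mu$.

The \emph{type} of a jump is the vector of orders of vanishing of $a_1,\dots,a_k$ there. A jump of type $\mu'$ contributes to $J_\mu$ only if $\mu'\le\mu$ in every coordinate.

We claim that a jump of type exactly $\mu$ has $\Delta f\cdot W_\mu>0$. Some $\mu_j$ is odd, since otherwise no $a_j$ changes sign. If $\Delta f=1$, all $a_j$ are positive just to the right, so every $a_j^{(\mu_j)}$ is positive at the jump. If $\Delta f=-1$, all $a_j$ are positive just to the left, so $a_j^{(\mu_j)}$ is negative for odd $\mu_j$ and positive for even $\mu_j$. This proves the claim.

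List the types as $\mu^1,\dots,\mu^N$ in nondecreasing order of $\sum_j\mu_j$, and let $A_i=\sum_{l<i}|J_{\mu^l}|$. Induction on $i$ shows that if $A_i=0$, then $r$ vanishes at all jumps of types $\mu^1,\dots,\mu^{i-1}$. In that case $J_{\mu^i}$ is the sum of $w|W_{\mu^i}|$ over the jumps of type $\mu^i$, so it is nonnegative. If $A_{N+1}=0$, then $r$ vanishes at every jump, and hence so does the continuous semialgebraic function
\[
Y=\max\Big(0,\ \min\Big\{\min_{[0,1/2]}r,\ \ \min_ja_j(0),\ \ -\min_ja_j(1/2)\Big\}\Big).
\]
This is because $Y>0$ forces a jump in $(0,1/2)$ at which $r>0$. Fact~\ref{fact:loj} now gives, on all of $\Omega$,
\begin{equation}\label{eq:loj}
\max(0,-J_{\mu^i})\le CA_i^{\,c}\quad(1\le i\le N),\qquad Y\le CA_{N+1}^{\,c}.
\end{equation}

\medskip\noindent\textbf{Step 2: averaging over segments.}
Let $v=2u$, and associate with $x\in\R^n$ the tuple
\[
a_j(t)=p_j(x+tv)/\Lambda_0,\qquad r(t)=R(x+tv)/\Lambda_0,\qquad s(t)=V(x)-V(x+tv).
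\]
Let $E$ be the set of $x$ whose tuple has a jump. Both $J_\mu$ and $Y$ vanish outside $E$. Recall that $S\subseteq\B$ and $|v|\le2\Gamma^{-3}$. So for a suitable $\Lambda_0=\Gamma^{O(1)}$, every $x\in E$ has its tuple in $\Omega$, with $|s|\le1$ on $[-1,1]$.

Let $\mathsf m(dx)=e^{-V(x)}dx/Z$, a measure that agrees with $\nu$ on $S$. By Fatou's lemma and~\eqref{eq:shift},
\begin{align*}
\mathsf m(E)&\le e\int\sum_{\text{jumps }t}\frac{e^{-V(x+tv)}}Z\,dx\\
&\le e\liminf_{h\downarrow0}\int\!\!\int_{-1}^1\frac{|\nu(x+(t+h)v)-\nu(x+tv)|}{h}\,dt\,dx\le2e\Gamma|v|\le1 .
\end{align*}

Next, $W_\mu(t)=\widetilde W_\mu(x+tv)$, where $\widetilde W_\mu$ is built in the same way from the polynomials $\partial_v^{\mu_j}p_j/\Lambda_0$. It has degree at most $3D$ and norm at most $\Lambda$. In the integral formula for $J_\mu$, change variables from $x$ to $x+tv$. Since $\int_{-1}^1t\,dt=0$ and $\int_{-1}^1(1-t^2)\,dt=4/3$, we get
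\[
\int J_\mu\,d\mathsf m=-\frac4{3\Lambda_0}\,\E_\nu\big[\partial_v(R\widetilde W_\mu)-R\widetilde W_\mu\,\partial_vV\big].
\]
By~\eqref{eq:flux}, this has absolute value at most $\Lambda\sqrt\eta$. As $\mathsf m(E)\le1$, H\"older's inequality and~\eqref{eq:loj} give
\[
\int|J_{\mu^i}|\,d\mathsf m\le\Lambda\sqrt\eta+2C\Big(\int A_i\,d\mathsf m\Big)^c .
\]
Induction over the $N=O(1)$ types yields $\int A_{N+1}\,d\mathsf m\le\Lambda\eta^{c}$, and then $\E_\nu Y\le\Lambda\eta^{c'}$ for a constant $c'>0$.

Put $\xi=\eta^{c'/2}$. By Lemma~\ref{lem:anti}, all of $|p_j(x)|$ and $|p_j(x+u)|$ are at least $\xi$, except with probability $\Lambda\xi^{1/(2d)}$. When they are, the event in the statement implies $Y\ge\delta\xi/\Lambda_0$. Markov's inequality completes the proof.
\end{proof}

\subsection{The hypothesis, and proof of Theorem~\ref{thm:general}}

A step of the \emph{learned walk} from $x$ draws $u$ uniformly from the ball of radius $\sigma$. If $R\ge\delta$ on $[x,x+u]$, which is a univariate test, it moves to $x+u$ with probability $\min(1,e^{\widehat V(x)-\widehat V(x+u)})$. Otherwise it stays at $x$. Steps occur at the times of a Poisson process of rate one.

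Partition $\R^n$ into cubes of side $s=\eps/(n\Gamma)$. The logarithm of the number of cubes meeting $\B$ is at most $H=n\log(2\Gamma/s+2)$. Set
\[
T=4MH/\eps,\qquad A=2M/\eps,\qquad N=\lceil A/\eps^2\rceil .
\]
The learner draws $N$ fresh samples and records their cubes $C_1,\dots,C_N$. It also draws independent uniform times $t_1,\dots,t_N\in[0,T]$. Its hypothesis is the following sampler.
\begin{enumerate}
\item Choose $i\in\{1,\dots,N\}$ uniformly, and start at a uniform point of $C_i$.
\item Run the learned walk for time $t_i$, or for $T/\eps$ steps if that comes first. Output the current point.
\end{enumerate}

For the analysis, the \emph{ideal walk} uses $V$ in place of $\widehat V$ and also rejects every proposal outside $S$. It is reversible for $\nu$. By~\eqref{eq:inside}, its Dirichlet form satisfies $\cE\ge\cE_\sigma/(2e)$. Let $g_{C,t}$ be its density relative to $\nu$ at time $t$, when it starts from $\nu$ conditioned on the cube $C$. Let $g=g_{C,t}$, where $C$ is the cube of a draw from $\nu$ and $t$ is uniform in $[0,T]$. By stationarity, $\E g=1$ almost everywhere.

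\medskip\noindent\textbf{The ideal walk spreads out.}
The entropy $\int g_{C,t}\log g_{C,t}\,d\nu$ is nonnegative. At time zero it equals $\log(1/\nu(C))$, which has mean at most $H$. It decreases at rate $\cE(g_{C,t},\log g_{C,t})\ge4\cE(\sqrt{g_{C,t}})$, because $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. Therefore $\E\,\cE_\sigma(\sqrt g)\le2H/T$.

Let $\pi$ witness connectivity, and let $U=\{g>A\}$, so that $\nu(U)\le1/A$. Using $g(x)\le2(\sqrt{g(x)}-\sqrt{g(y)})^2+2g(y)$, we obtain
\[
\int_Ug\,d\nu\le\int g\,d(\nu-\pi_1)+\int\one_U(x)g(x)\,d\pi\le\int g\,d(\nu-\pi_1)+2M\,\cE_\sigma(\sqrt g)+\frac{2M}A .
\]
Each of the last three terms has mean at most $\eps$. Now split $g$ into $g\one\{g\le A\}$ and $g\one\{g>A\}$. The first part has variance at most $A$ at almost every point, and the second has expected $L^1(\nu)$ norm at most $3\eps$. Hence
\[
\E\,\Big\|\frac1N\sum_{i=1}^Ng_{C_i,t_i}-1\Big\|_{L^1(\nu)}\le\sqrt{A/N}+6\eps\le7\eps .
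\]

\medskip\noindent\textbf{The learned walk follows the ideal walk.}
By~\eqref{eq:shift}, averaging $\nu$ over the intervals of the partition in one coordinate changes it by at most $\Gamma s$ in $L^1$. Averaging over cubes therefore changes it by at most $n\Gamma s=\eps$. So the two starting points can be coupled to agree except with probability $\eps$, on average over $C_i$.

Averaged over $C_i$, the ideal walk is stationary. By Lemmas~\ref{lem:potential} and~\ref{lem:wall}, each step separates the two walks with probability at most $\Lambda\eta^c/\delta$. The expected number of steps is at most $T$, and $T\Lambda\eta^c/\delta\le\eps$ when $C_0$ is large. The cap on the number of steps is reached with probability at most $\eps$.

Thus the expected total variation distance between the hypothesis and $\nu$ is $O(\eps)$. Markov's inequality proves Theorem~\ref{thm:general}. \qed

\section{Counting and generation under several quadratic constraints}\label{sec:count}

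This section proves Theorem~\ref{thm:count} and is independent of Sections~\ref{sec:structure} and~\ref{sec:learn}. The \emph{size} of a semialgebraic function is the bit length of a quantifier-free formula for its graph, with integer polynomials written densely.

\subsection{High-precision integration in fixed dimension}

\begin{lemma}\label{lem:integrate}
Fix $m$. Let $g:\R^m\to[-2^s,2^s]$ be semialgebraic of size at most $s$ and supported in $[-2^s,2^s]^m$. Then $\int g$ can be computed within $2^{-B}$ in time $\poly(s,B)$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ is the approximation of an algebraic number. Below, $B_1,B_2,B_3$ are large polynomials in $s$ and $B$, chosen in this order.

Let $\Pi(x,y)$ be the squarefree part of the product of the nonzero polynomials in the formula. The graph has empty interior, so $\Pi(x,g(x))=0$. Let $\ell(x)$ be the leading coefficient of $\Pi$ in $y$, and let $\Delta=\ell\cdot\operatorname{disc}_y\Pi$, which is a nonzero polynomial. Write $x=(x',t)$ and fix $x'$.

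On a real interval free of zeros of $\Delta(x',\cdot)$, the roots of $\Pi$ in $y$ stay distinct. Each polynomial of the formula then has constant sign along each real root, so $g(x',\cdot)$ follows a single root. It therefore extends holomorphically to any disc about the interval that is free of zeros of $\Delta(x',\cdot)$.

Discard those $x'$ at which the leading coefficient of $\Delta$ in $t$ is below $2^{-B_1}$ in absolute value. For the remaining $x'$, the complex zeros $\zeta$ of $\Delta(x',\cdot)$ have modulus $2^{\poly(s,B)}$. Discard also all $t$ within $2^{-B_2}$ of some $\operatorname{Re}\zeta$. By Fact~\ref{fact:cw}, applied to the box, these deletions change the integral by at most $2^{-B-2}$.

Call $t$ a \emph{breakpoint} if $t=\operatorname{Re}\zeta\pm(1.01)^j\,2^{-B_2}$ for some zero $\zeta$ and some $0\le j\le\poly(s,B)$, where the range of $j$ is large enough to pass beyond the box. By Fact~\ref{fact:cad}, we can split what remains of the box, up to a null set, into polynomially many cells
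\[
\{(x',t):x'\in C,\ a(x')<t<b(x')\}
\]
that contain no breakpoints. Here $C$, $a$ and $b$ have polynomial size.

Each interval $I=(a(x'),b(x'))$ is at distance at least $\max(100|I|,2^{-B_2})$ from every zero $\zeta$. On the disc of radius $50|I|$ about its midpoint, $|\Delta|$ is thus at least $2^{-\poly(s,B)}$, and hence so is $|\ell|$. By the usual bound on roots, the extension of $g$ is at most $2^{B_3}$ on this disc. Hermite's remainder formula shows that interpolation at $N$ equally spaced interior points of $I$ has error $O(2^{B_3}49^{-N})$ on $I$.

For a suitable $N=\poly(s,B)$, the integral over the cell is therefore, to the required accuracy,
\[
\sum_{i=1}^Nw_i\int_C(b-a)\,g\Big(x',\,a+\tfrac{i}{N+1}(b-a)\Big)\,dx' .
\]
The quadrature weights $w_i$ are rationals of polynomial bit length. By Fact~\ref{fact:cad}, each integrand is a semialgebraic function of $m-1$ variables of polynomial size. We apply the induction hypothesis to each term separately.
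\end{proof}

\subsection{Approximate counting}

\begin{proposition}\label{prop:count}
For $S$ as in Theorem~\ref{thm:count}, with no assumption on its mass, one can deterministically compute $\gamma(S)$ within $\eps\gamma(S)+2^{-B}$ in time $\poly(L,B,1/\eps)$. If the polynomials are homogeneous quadratic forms, one can compute it within $2^{-B}$ in time $\poly(L,B)$.
\end{proposition}

\begin{proof}
First let $p_j(y)=y^\top A_jy$. We may assume that the $A_j$ are nonzero symmetric integer matrices. Expanding the Boolean function in parities, it suffices to compute $\E\prod_{j\in J}\sign p_j(y)$ for each $J\subseteq\{1,\dots,k\}$.

The function $\frac1{\pi i}\int_{1/T\le|t|\le T}e^{ita}\,dt/t$ is bounded by an absolute constant, and it differs from $\sign a$ by $O(|a|/T+1/(T|a|))$. By Fact~\ref{fact:cw}, for a suitable $T=2^{\poly(L,B)}$ it suffices to compute
\[
\frac1{(\pi i)^{|J|}}\int_{1/T\le|t_j|\le T}\frac{\varphi(t)}{\prod_{j\in J}t_j}\,dt,\qquad
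\varphi(t)=\E\,e^{i\sum_jt_jp_j(y)}=\prod_l\big(1-2i\alpha_l(t)\big)^{-1/2}.
\]
Here $\alpha_l(t)$ are the eigenvalues of $A(t)=\sum_{j\in J}t_jA_j$.

The function $\varphi$ is a continuous square root of $1/\det(I-2iA(t))$. Decompose $\R^{J}$ into connected cells on which the real and imaginary parts of this determinant have constant signs. On each cell, $\varphi$ is a fixed sign times the principal root. We find that sign by computing the eigenvalues numerically at a sample point. So $\operatorname{Re}\varphi$ and $\operatorname{Im}\varphi$ are semialgebraic of polynomial size, and Lemma~\ref{lem:integrate} applies.

For general quadratics, let $(y_0,y)\sim N(0,1)^{n+1}$. The vector $x=y/y_0$ has the Cauchy density, proportional to $(1+|x|^2)^{-(n+1)/2}$. The sign of $p_j(x)$ is that of the quadratic form $y_0^2\,p_j(y/y_0)$. We can therefore compute, to any polynomial number of bits, the Cauchy measure of the intersection of $S$ with a spherical shell.

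The logarithm of the ratio of the Gaussian density to the Cauchy density is an $O(n)$-Lipschitz function of $|x|^2$. Discard the region $|x|^2>C(n+B)$, and cut the rest into shells on which $|x|^2$ varies by $\eps/(Cn)$. Sum the Cauchy measures, each weighted by the density ratio at one point of its shell.
\end{proof}

Taking $B=b+\lceil\log_2(1/\eps)\rceil$ and halving $\eps$ proves the first assertion of Theorem~\ref{thm:count}.

\subsection{Approximate generation}

We use the standard reduction from sampling to counting, with binary search as in~\cite{CDS20}. Let $\bar x_i$ be $x_i$ rounded down to a multiple of $2^{-B_0}$. Let $\nu_i$ be $\gamma$ conditioned on $(\bar x_1,\dots,\bar x_i,x_{i+1},\dots,x_n)\in S$. By Fact~\ref{fact:cw}, for a large $B_0=\poly(L,b,\log(1/\eps))$ all the $\nu_i$ are within $\eps/(10n)$ of $\nu_0=\gamma_S$.

For $i=1,\dots,n$, draw $\bar x_i$ from its conditional law under $\nu_{i-1}$ given $\bar x_1,\dots,\bar x_{i-1}$. Then draw $x$ from $\gamma$ conditioned on the resulting cube. By induction on $i$, the output is within $\eps/2$ of $\gamma_S$.

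Given the earlier values, $(x_i,\dots,x_n)$ is a Gaussian conditioned on a Boolean function of $k$ rational quadratic inequalities. Restricting $x_i$ to an interval adds two more. So we can draw $\bar x_i$ by binary search over a range of polynomial length, estimating the branching probabilities by Proposition~\ref{prop:count} with parameters $\eps'$ and $B$.

Each branching has error $O(\eps')$, unless the probability being estimated at that node is below $2^{-B}/\eps'$. The search for one coordinate has $2^{O(B_0)}$ nodes. Averaged over the earlier coordinates, such a node is thus reached with probability at most $2^{O(B_0)+b-B}/\eps'$. Taking $\eps'=\eps/(CnB_0)$ and $B=\poly(B_0)$ completes the proof of Theorem~\ref{thm:count}. \qed

\section{Hardness for shattered instances}\label{sec:hard}

The hard instances in~\cite{CDS20} are exponentially thin. We check here that their criterion also applies when $\Gamma(S)=\poly(n)$.

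The criterion~\cite[Section 5]{CDS20} asks for a polynomial-time invertible Levin reduction from \textsf{Circuit-SAT} in which $S$ is a disjoint union of regions, one for each satisfying assignment. The background density must be efficiently computable, the masses of the regions must agree within a factor of two, and each region must be efficiently samplable given one of its points. Under their subexponential RSA-type assumption, such a class is not learnable in time $2^{n^c}$, for some $c>0$.

\begin{proposition}
Under that assumption, neither intersections of $2n+1$ quadratic inequalities nor intersections of two inequalities of degree at most four are learnable under $\gamma$ in polynomial time, even when $\Gamma(S)=\poly(n)$.
\end{proposition}

\begin{proof}
Give each wire of a circuit a $0/1$ variable. Use the penalty $ab-2ac-2bc+3c$ for a gate $c=a\wedge b$, the penalty $(a+c-1)^2$ for $c=\neg a$, and $1-c$ for the output $c$. After passing to $\pm1$ variables, their sum is a quadratic $h$ that is $0$ at accepting wire assignments and at least $1$ elsewhere on $\{\pm1\}^n$.

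For a small $\beta=1/\poly(n)$, intersect $\{h<1/2\}$ with one of the sets
\[
\{|x_i^2-1|<\beta\text{ for all }i\},\qquad\Big\{\sum_i(x_i^2-1)^2<\beta^2\Big\}.
\]
The result has one convex region for each accepting assignment. The regions differ by sign changes, so they have equal mass. Each contains a ball of radius $\beta/3$, and the Gaussian density varies by a constant factor on it. Hence $\Gamma(S)=\poly(n)$. In the coordinates $x_i^2-1$, a region is a cube or a ball with nearly constant density, so rejection sampling applies.
\end{proof}

\end{document}
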